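\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\title{The Size of the Kac Polynomial at One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent For an arbitrary quiver we give an asymptotic formula for the logarithm of the Kac polynomial at one, valid along every sequence of roots whose norm tends to minus infinity. The main term is the maximum of an explicit entropy, and it is also an upper bound for each single root of negative norm. This contains the growth conjecture of Franzen and Weist and a Cardy formula near the isotropic rays.
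\end{abstract}

\section{Introduction}

The Kac polynomial $a_{\Gamma,\alpha}(q)$ counts the absolutely indecomposable representations of a quiver $\Gamma$ of dimension vector $\alpha$ over $\mathbb{F}_q$ \cite{Kac83}. Its coefficients are non-negative by Hausel--Letellier--Rodriguez-Villegas \cite{HLV}. Franzen and Weist \cite{FW} express its value at one through the universal covering quiver. They conjecture that $\frac1n\ln a_{\Gamma,n\alpha}(1)$ converges to a continuous function of $\alpha$.

In this paper we determine the size of $a_{\Gamma,\alpha}(1)$ for all roots at once, whether or not they lie on a common ray. Let $I$ be the set of vertices of $\Gamma$ and $r=|I|$. Let $c_{ij}$ be the number of arrows between $i$ and $j$ in either direction, loops being counted twice. For $\alpha\in\R^I$ put
\[
p(\alpha)_i=\sum_j c_{ij}\alpha_j-2\alpha_i,\qquad N(\alpha)=\alpha\cdot p(\alpha).
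\]
Thus $-N/2$ is the Tits form. The fundamental cone is $D=\{\alpha\geq0\mid p(\alpha)\geq0\}$. Every imaginary root $\alpha$ has a unique Weyl group conjugate $\alpha^+$ in $D$.

A \emph{configuration} is a sequence $m=(m_1,m_2,\dots)$ of vectors $m_k=(m_{i,k})_{i}\in\R_{\geq0}^I$ of finite weight $\wt(m)=\sum_k km_k$. Put
\[
\mu_k=\sum_l\min(k,l)\,m_l,\qquad P_k(m)=p(\mu_k),
\]
and call $m$ \emph{admissible} if $P_k(m)\geq0$ for all $k$. With $h(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y$, define for $\alpha\geq 0$
\begin{equation}\label{e:sigma}
\sigma(\alpha)=\sup\Big\{\sum_{i,k}h\big(m_{i,k},P_{i,k}(m)\big)\ \Big|\ m\text{ admissible},\ \wt(m)\leq\alpha\Big\}.
\end{equation}
For an imaginary root $\alpha$ let $f(\alpha)=\sigma(\alpha^+)$. Our main result is the following.

\begin{thm}\label{t:main}
Let $\Gamma$ be a finite quiver, possibly with loops. Every root $\alpha$ with $N(\alpha)>0$ satisfies $\ln a_{\Gamma,\alpha}(1)\leq f(\alpha)$, and
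\[
\lim_{N(\alpha)\to\infty}\frac{\ln a_{\Gamma,\alpha}(1)}{f(\alpha)}=1,
\]
where the limit is taken over the set of all roots of $\Gamma$.
\end{thm}

\begin{thm}\label{t:f}
The function $f$ extends to a continuous, concave, homogeneous and Weyl group invariant function on the closed imaginary cone. There is a constant $c>0$, depending only on $\Gamma$, such that on this cone
\[
c\sqrt{N(\alpha)}\leq f(\alpha)\leq 2\pi r\sqrt{N(\alpha)/6}.
\]
\end{thm}

Theorem \ref{t:main} covers regimes of quite different appearance. Along a ray the growth is exponential. For the roots $e_j+n\delta$ near an isotropic ray it is of Hardy--Ramanujan type. The theorem says that one homogeneous function governs both, and all the intermediate and mixed cases as well.

The proof starts from Hua's formula \cite{Hua}, which at $q=1$ becomes a $Q$-system in the sense of Kirillov--Reshetikhin \cite{KR}. The relation between Hua's formula and fermionic sums is due to Mozgovoy \cite{Moz}. The resulting sums have signs. We remove them by the constant term argument which Di Francesco and Kedem \cite{DFK} found for simple Lie algebras, and this gives the upper bound. The quantity in \eqref{e:sigma} is the entropy of the thermodynamic Bethe ansatz \cite{YY}.

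For the lower bound we show that the $Q$-system has a positive real solution throughout the domain of convergence of $\sum a_{\Gamma,\alpha}(1)z^\alpha$. We pass from this domain to single coefficients by means of free subalgebras of the generalized Kac--Moody algebra of Davison--Hennecart--Schlegel Mejia \cite{DHS}. A general sequence of roots is then split into several scales. Restricting to rays gives the conjecture mentioned above.

\begin{cor}[{\cite[Conjecture 10.1]{FW}}]\label{c:ray}
For every imaginary root $\alpha$ we have
\[
\lim_{n\to\infty}\tfrac1n\ln a_{\Gamma,n\alpha}(1)=f(\alpha),
\]
and $f$ is the restriction of a continuous function on $\R^I$.
\end{cor}

For other dimension vectors $a_{\Gamma,n\alpha}$ vanishes for $n\geq2$, so the conjecture concerns imaginary roots only. We also obtain an explicit formula near the isotropic rays (Corollary \ref{c:cardy}). Finally we show that for a wild Kronecker quiver the cover-thin tree modules form an exponentially small part of the count (Corollary \ref{c:thin}), which answers the last question of \cite{FW}.

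The conjecture of Franzen and Weist is modelled on a conjecture of Douglas on moduli of stable Kronecker modules \cite{Wei}, recently proved by Okada \cite{Oka}. Helleloid and Rodriguez-Villegas \cite{HRV} study $a_{\Gamma,\alpha}(1)$ for fixed $\alpha$ as the number of arrows grows. The growth of root multiplicities, that is, of the values at zero, is studied in \cite{KP,CCMTZ}. We do not settle the other problem raised in \cite{FW}, Kinser's question \cite{Kin} whether there are always at least $a_{\Gamma,\alpha}(1)$ indecomposable tree modules.

\section{Terminology}

We write $a_\alpha=a_{\Gamma,\alpha}(1)$. The symmetrized Euler form is $(\alpha,\beta)=-\alpha\cdot p(\beta)$. We denote the unit vectors by $e_i$, their sum by $\one$, and the sum of the entries of $\alpha$ by $|\alpha|$. Inequalities between vectors are meant entrywise.

A subset $J\subseteq I$ is identified with the full subquiver on it. An \emph{outer neighbour} of $J$ is a vertex outside $J$ which is adjacent to $J$. For $\alpha\geq0$, the entry $p(\alpha)_j$ is non-negative if $j\notin\supp\alpha$ or if $j$ carries a loop. It is positive if $j$ is an outer neighbour of $\supp\alpha$. The \emph{components} of $\alpha$ are its restrictions to the connected components of its support. They lie in $D$ if $\alpha$ does.

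The Weyl group $W$ is generated by the reflections $\alpha\mapsto\alpha+p(\alpha)_ie_i$ at the vertices without loops. All roots are understood to be positive. We use the following standard facts \cite{Kac83,Kac90,HLV}.
\begin{itemize}
\item We have $a_\alpha\geq0$, with $a_\alpha>0$ exactly for roots and $a_\alpha=1$ for real roots. The imaginary roots are the $W$-conjugates of the non-zero lattice points of $D$ with connected support, and $a_\alpha$ is $W$-invariant on them.
\item A root $\alpha\in D$ with $N(\alpha)=0$ is a multiple of the minimal null root $\delta$ of a Euclidean subquiver $J$, and then $a_\alpha=|J|$. The quiver with one loop counts as Euclidean. In particular $a_\alpha\leq r$ whenever $N(\alpha)\leq0$.
\item The imaginary cone $WD$ is convex and lies in $\R^I_{\geq0}$. For $\alpha\in WD$ we have $\alpha^+\leq w\alpha$ for all $w\in W$.
\end{itemize}

\begin{lem}\label{l:orth}
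Let $\beta\in D$, and let $\gamma\geq0$ have connected support. Then $(\gamma,\beta)\leq0$. If equality holds, then $\supp\gamma$ is either contained in $\supp\beta$, or disjoint from it and not adjacent to it.
\end{lem}
\begin{proof}
We have $(\gamma,\beta)=-\gamma\cdot p(\beta)$. If this vanishes, then $\supp\gamma$ contains no outer neighbour of $\supp\beta$.
\end{proof}

\section{The Entropy Function}

The function $h$ is concave and homogeneous of degree one on $\R_{\geq0}^2$. It satisfies $\binom{x+y}{x}\leq e^{h(x,y)}$ for $x,y\in\N$, and
\begin{equation}\label{e:h}
h(x,y)\leq -x\ln t-y\ln(1-t)\qquad(0<t<1).
\end{equation}

\begin{lem}\label{l:compact}
The function $\sigma$ is finite. Let $m^{(n)}$ be configurations with $\wt(m^{(n)})\leq\alpha^{(n)}\to\alpha$. Let $b^{(n)}=(b^{(n)}_{i,k})$ be non-negative, uniformly bounded arrays which tend to zero entrywise and satisfy $P(m^{(n)})+b^{(n)}\geq0$. Then
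\[
\limsup_n\sum_{i,k}h\big(m^{(n)}_{i,k},P_{i,k}(m^{(n)})+b^{(n)}_{i,k}\big)\leq\sigma(\alpha).
\]
\end{lem}
\begin{proof}
As $\mu_k\leq\wt(m)$, the second arguments of $h$ are bounded by a constant $C$. By \eqref{e:h} with $t=e^{-\varepsilon k}$, the terms with $k>K$ contribute at most
\[
\varepsilon|\alpha^{(n)}|-rC\sum_{k>K}\ln(1-e^{-\varepsilon k}).
\]
For $K=0$ this estimate shows that $\sigma$ is finite. It is uniformly small if we first take $\varepsilon$ small and then $K$ large.

Pass to a subsequence which realizes the upper limit and converges entrywise to $m$. Then $\wt(m)\leq\alpha$. Since $\sum_{l>L}km^{(n)}_l\leq k\alpha^{(n)}/L$, we have $P_k(m^{(n)})\to P_k(m)$. Hence $m$ is admissible, and the sums converge to the entropy of $m$.
\end{proof}

\begin{lem}\label{l:sigma}
On $\R^I_{\geq0}$ the function $\sigma$ is continuous, concave, homogeneous, monotone and additive over components. For $\alpha\in D$ we have $\sigma(\alpha)\leq2\pi r\sqrt{N(\alpha)/6}$, and $\sigma(\alpha)>0$ if $N(\alpha)>0$.
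\end{lem}
\begin{proof}
Homogeneity, concavity and monotonicity hold because $P$ is linear. Additivity holds because admissibility is automatic outside the support. Upper semicontinuity is Lemma \ref{l:compact}. If $\alpha^{(n)}\to\alpha$, then $\alpha^{(n)}\geq(1-\varepsilon)\alpha$ for large $n$, which gives lower semicontinuity.

Let $\alpha\in D$, and let $m$ be admissible with $\wt(m)\leq\alpha$. Then $\alpha\cdot P_k=\mu_k\cdot p(\alpha)\leq N(\alpha)$, so $\alpha_iP_{i,k}\leq N(\alpha)$. For $\alpha_i>0$, use \eqref{e:h} with $t=e^{-\eta k/\alpha_i}$ and the estimate $-\sum_k\ln(1-e^{-\varepsilon k})\leq\pi^2/(6\varepsilon)$. This gives
\[
\sum_kh(m_{i,k},P_{i,k})\leq\eta+\frac{\pi^2N(\alpha)}{6\eta}
\]
for every $\eta>0$, and the upper bound follows. The configuration $(\alpha,0,0,\dots)$ is admissible, and its entropy is positive if $N(\alpha)>0$.
\end{proof}

On the closure $X$ of $WD$ we define $f(\alpha)=\inf_{w\in W}\sigma(w\alpha)$. This function is concave, homogeneous and $W$-invariant. It equals $\sigma(\alpha^+)$ on $WD$.

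\begin{prop}\label{p:cont}
The function $f$ is continuous on $X$.
\end{prop}
\begin{proof}
We first show that $\beta\leq\beta'$ in $D$ and $N(\beta)=N(\beta')$ imply $\sigma(\beta)=\sigma(\beta')$. Put $\gamma=\beta'-\beta$. Then $\gamma\cdot(p(\beta)+p(\beta'))=0$, so $p(\beta)$, $p(\beta')$ and $p(\gamma)$ vanish on $\supp\gamma$. Hence $\gamma\in D$ and $\beta'\cdot p(\gamma)=0$. Therefore $\supp\gamma$ is a union of components of $\supp\beta'$. The restrictions of $\beta$ and $\beta'$ to it lie in $D$ and have $N=0$. Now apply Lemma \ref{l:sigma}.

Let $\alpha\in X$. Reflect repeatedly at a vertex where $p$ is most negative, as long as $p$ has a negative entry. The vectors obtained decrease and stay non-negative, so they converge to some $\beta'\in D$. We have $N(\beta')=N(\alpha)$ and $f(\alpha)\leq\sigma(\beta')$.

Let $\alpha_n\in WD$ tend to $\alpha$, and let $\beta\in D$ be an accumulation point of the bounded sequence $\alpha_n^+$. Then $N(\beta)=N(\alpha)$, and $\beta\leq w\alpha$ for all $w$. Thus $\beta\leq\beta'$ and $\sigma(\beta)\leq f(\alpha)\leq\sigma(\beta')=\sigma(\beta)$. It follows that $f(\alpha_n)\to f(\alpha)$. Since $WD$ is dense in $X$, this proves continuity.
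\end{proof}

\section{Hua's Formula at One}

For pairs $x=(i,k)$ and $x'=(j,l)$ put $B_{xx'}=\min(k,l)(e_i,e_j)$, so that $P(m)=-Bm$. Consider the series
\[
\mathcal{H}=\sum_m q^{-m\cdot Bm/2}\prod_x\frac{t_x^{m_x}}{(1-q^{-1})\cdots(1-q^{-m_x})},
\]
where $m$ runs over the integral configurations. Hua's formula \cite{Hua} states that after the substitution $t_{i,k}=z_i^k$ we have
\[
\mathcal{H}=\Exp\Big(\sum_\alpha \frac{a_{\Gamma,\alpha}(q)}{q-1}z^\alpha\Big),
\]
where $\Exp$ is the plethystic exponential in $q$ and $z$. We take the limit $q\to1$ by the usual method of $q$-difference equations (cf.\ \cite{KS}).

\begin{prop}\label{p:Q}
There are series $y_{i,k}\in z_i^k\Z[[z]]$ such that
\[
u_{i,k}=\prod_l(1-y_{i,l})^{-\min(k,l)}\quad(k\geq 0),\qquad U_i=\prod_l(1-y_{i,l})^{-l}
\]
satisfy
\begin{gather}
y_{i,k}=z_i^k\prod_ju_{j,k}^{-(e_i,e_j)},\qquad u_{i,k-1}u_{i,k+1}=(1-y_{i,k})u_{i,k}^2,\label{e:Q}\\
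U_i=\prod_\alpha(1-z^\alpha)^{-\alpha_ia_\alpha}.\label{e:U}
\end{gather}
If $j\notin J\subseteq I$ and the series $u_{i,1}$ are formed for the subquiver $J$, then
\begin{equation}\label{e:frame}
\sum_{\gamma\in\N^J}a_{e_j+\gamma}z^\gamma=\prod_{i\in J}u_{i,1}^{c_{ij}}.
\end{equation}
\end{prop}
\begin{proof}
Let $\tau_x$ be the substitution $t_x\mapsto q^{-1}t_x$. Comparing coefficients gives
\[
\mathcal{H}-\tau_x\mathcal{H}=q^{-B_{xx}/2}\,t_x\Big(\prod_{x'}\tau_{x'}^{B_{xx'}}\Big)\mathcal{H}.
\]
Put $Y_x=\tau_x\mathcal{H}/\mathcal{H}$, which is congruent to $1$ modulo $t_x$. A quotient $(\prod\tau_x^{b_x})\mathcal{H}/\mathcal{H}$ is a telescoping product of shifts of the series $Y_x^{\pm1}$. By induction on the degree, the displayed equation shows that all $Y_x$ have coefficients in $\Z[q^{\pm1}]$. At $q=1$ such a quotient becomes $\prod Y_x^{b_x}$.

Let $y_x$ be the value of $1-Y_x$ at $q=1$ and $t_{i,k}=z_i^k$. We obtain the first equation of \eqref{e:Q}. The second holds by the definition of $u_{i,k}$. The substitution $z_i\mapsto qz_i$ is $\prod_k\tau_{i,k}^{-k}$. By Hua's formula it multiplies $\mathcal{H}$ by $\Exp\big(\sum a_{\Gamma,\alpha}(q)\frac{q^{\alpha_i}-1}{q-1}z^\alpha\big)$. At $q=1$ this gives \eqref{e:U}. For \eqref{e:frame}, compute the coefficient of $z_j$ in $\ln U_j$ in both ways and set the variables outside $J$ to zero.
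\end{proof}

\begin{prop}\label{p:real}
Let $z\in(0,1)^I$, and assume that $\sum a_\alpha(\rho z)^\alpha<\infty$ for some $\rho>1$. Then the series $u_{i,k}(tz)$ continue analytically along $0\leq t\leq1$. Their values at $t=1$ define numbers $y_{i,k}\in(0,1)$ with $\sum_k ky_{i,k}<\infty$ which satisfy \eqref{e:Q} and $u_{i,k}=\prod_l(1-y_{i,l})^{-\min(k,l)}$.
\end{prop}
\begin{proof}
By \eqref{e:U}, each $\ln U_i(tz)$ is bounded and holomorphic on a disc $\Delta$ of radius greater than one on which $|tz_i|$ stays bounded away from $1$. The series $v_{i,k}=\ln(u_{i,k}/U_i)$ satisfy
\[
v_{i,k}=\sum_{l>k}(l-k)\ln\Big(1-(tz_i)^l\prod_j(U_je^{v_{j,l}})^{-(e_i,e_j)}\Big).
\]
For large $K$, the right-hand side is a contraction on the unit ball of bounded families $(v_{i,k})_{k\geq K}$ of holomorphic functions on $\Delta$. The equation has only one solution in formal power series in $t$. Hence the $v_{i,k}$ with $k\geq K$ are holomorphic on $\Delta$, and they tend to zero as $k\to\infty$. Solving \eqref{e:Q} downwards shows that all $u_{i,k}$ are meromorphic on $\Delta$.

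Suppose that all $u_{i,k}$ are finite and positive on $[0,t_0)$, where $t_0\leq1$. For $0<t<t_0$, the equations \eqref{e:Q} give $0<y_{i,k}<1$. So the sequence $k\mapsto\ln u_{i,k}$ is concave. It starts at zero and converges to $\ln U_i$, hence it is increasing and
\[
1\leq u_{i,k}(tz)\leq U_i(tz)\leq U_i(z).
\]
Therefore no $u_{i,k}$ has a zero or a pole at $t_0$, and positivity persists on $[0,1]$. The same bounds give $y_{i,k}=O(z_i^k)$. The product formula follows by summing the second equation of \eqref{e:Q} twice.
\end{proof}

Real solutions, and more generally supersolutions, bound the entropy.

\begin{lem}\label{l:dual}
Let $J\subseteq I$ and $z\in(0,1)^J$. Let $y_x\in(0,1)$, for $x=(i,k)$ with $i\in J$, satisfy $\sum_k ky_{i,k}<\infty$ and
\[
y_{x}\geq z_i^k\prod_{x'}(1-y_{x'})^{B_{xx'}},
\]
the product running over the pairs $x'=(j,l)$ with $j\in J$. Put $L_i=-\sum_k\ln(1-y_{i,k})$. Then every admissible $m$ with $\wt(m)\leq\alpha$ satisfies
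\[
\sum_{i\in J}\sum_kh(m_{i,k},P_{i,k})\leq-\sum_{i\in J}\alpha_i\ln z_i+\sum_{i\in J,\,j\notin J}c_{ij}\alpha_jL_i.
\]
\end{lem}
\begin{proof}
Apply \eqref{e:h} with $t=y_x$ and insert the lower bound for $y_x$ into the term $-m_x\ln y_x$. For $i\in J$ we have $P_{x}=-\sum_{x'}B_{xx'}m_{x'}+\sum_{j\notin J}c_{ij}\mu_{j,k}$, with $x'$ as above. The two double sums containing $B$ converge absolutely and cancel, as $B$ is symmetric. Finally $\mu_{j,k}\leq\alpha_j$.
\end{proof}

\section{A Positive Upper Bound}

We write $\binom{m+P}{m}=(P+1)\cdots(P+m)/m!$ for every integer $P$.

\begin{prop}\label{p:upper}
For every non-zero dimension vector $\alpha$ we have
\[
a_\alpha\leq\sum_m\prod_{i,k}\binom{m_{i,k}+P_{i,k}(m)+2k}{m_{i,k}},
\]
where $m$ runs over the integral configurations of weight $\alpha$ with $P_{i,k}(m)+2k\geq0$ for all $i,k$.
\end{prop}

The proof follows the method of \cite{DFK}. Take new variables $\xi_i$, and define units $Q_{i,k}$ of the ring $\Z[\xi^{\pm1}][[z]]$ by $Q_{i,0}=1$, $Q_{i,1}=\xi_i$ and
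\[
Q_{i,k+1}Q_{i,k-1}=(1-\zeta_{i,k})Q_{i,k}^2,\qquad\zeta_{i,k}=z_i^k\prod_jQ_{j,k}^{-(e_i,e_j)}.
\]
Let $A_i$ be the subring of series without negative powers of $\xi_i$.

\begin{lem}\label{l:poly}
Let $i$ be a vertex without loops. Then $Q_{i,k}\in A_i$, and $Q_{j,k}$ is a unit of $A_i$ for $j\neq i$.
\end{lem}
\begin{proof}
Assume this up to index $k\geq1$. For $j\neq i$ we have $\zeta_{j,k}\in z_jQ_{i,k}^{c_{ij}}A_i$, so $Q_{j,k+1}$ is a unit of $A_i$.

Write $X_k=Q_{i,k}$ and $Z_k=\prod_{j\neq i}Q_{j,k}^{c_{ij}}$, so that $X_{k+1}X_{k-1}=X_k^2-z_i^kZ_k$. We must show that $X_{k-1}$ divides the right-hand side in $A_i$. This is clear for $k=1$. For $k\geq2$ we have the following congruences modulo $X_{k-1}$:
\[
X_kX_{k-2}\equiv-z_i^{k-1}Z_{k-1},\qquad X_{k-2}^2\equiv z_i^{k-2}Z_{k-2},\qquad Z_kZ_{k-2}\equiv Z_{k-1}^2.
\]
The last one holds because $X_{k-1}$ divides $\zeta_{j,k-1}$ for each neighbour $j$ of $i$. They imply
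\[
z_i^{k-2}Z_{k-2}(X_k^2-z_i^kZ_k)\equiv z_i^{2k-2}(Z_{k-1}^2-Z_kZ_{k-2})\equiv0.
\]
Here $Z_{k-2}$ is a unit. The element $z_i$ is prime in $A_i$ and does not divide $X_{k-1}$, whose constant term is $\xi_i^{k-1}$. So both factors can be cancelled.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
For an array $\nu$ of integers put
\[
\Phi_\nu=\sum_mz^{\wt(m)}\prod_x\binom{m_x+\nu_x+P_x(m)}{m_x},
\]
summed over all integral configurations. For $x=(i,k)$, let $e_x$ be the unit array and $B_x$ the corresponding row of $B$. Pascal's rule gives $\Phi_\nu-\Phi_{\nu-e_x}=z_i^k\Phi_{\nu-B_x}$. By \eqref{e:Q}, the family $\Phi_0\prod_x(1-y_x)^{-\nu_x}$ satisfies the same recursion. Each coefficient depends on finitely many entries of $\nu$, so the two families agree by induction on the degree. Writing $\Phi^{(b)}$ for the series with $\nu_{i,k}=bk$, we obtain
\[
\Phi^{(2)}=\Phi^{(1)}\prod_iU_i.
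\]

We claim that for $b\geq1$ the terms of $\Phi^{(b)}$ in which some $bk+P_{i,k}(m)$ is negative add up to zero. Granting this, $\Phi^{(1)}$ has non-negative coefficients and constant term $1$. By \eqref{e:U}, the coefficient of $z^\alpha$ in $\Phi^{(2)}$ is then at least $a_\alpha$, and the proposition follows.

To prove the claim, fix $\alpha$. For any integral configuration $m$ and $k\geq0$ put
\[
V_k=bk\one+p\Big(\alpha-\sum_{l>k}(l-k)m_l\Big).
\]
This vector depends only on the $m_l$ with $l>k$, and $V_{k-1}=2V_k-V_{k+1}-p(m_k)$. If $\wt(m)=\alpha$, then $V_0=0$ and $V_k=bk\one+P_k(m)$. Also $V_k\geq0$ for large $k$.

Group the offending configurations of weight $\alpha$ according to the largest $K$ for which $V_K$ has a negative entry, and according to the tail $(m_l)_{l>K}$. A group consists of all configurations of weight $\alpha$ with a given tail. Fix a group and a vertex $i$ with $V_{i,K}<0$. Then $i$ carries no loop and $V_{i,K+1}\geq0$.

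We use multi-index notation and put $E_k=Q_k^{V_{k+1}}Q_{k+1}^{-V_k}$. Then $E_0=\xi^{-V_0}$ and
\[
z^{km_k}E_{k-1}=Q_{k-1}^{V_k}Q_k^{V_{k+1}-2V_k}\zeta_k^{m_k}.
\]
The binomial series therefore gives
\[
\sum_{m_k}\binom{m_k+V_k}{m_k}z^{km_k}E_{k-1}=E_k\,Q_k^{2\one}Q_{k-1}^{-\one}Q_{k+1}^{-\one}.
\]
Summing successively over $m_1,\dots,m_K$, with no condition on the weight, we find
\[
\sum_{m_1,\dots,m_K}\xi^{-V_0}\prod_{k\leq K}\binom{m_k+V_k}{m_k}z^{km_k}
=\prod_j\xi_j\,Q_{j,K}^{V_{j,K+1}+1}\,Q_{j,K+1}^{-V_{j,K}-1}.
\]
By Lemma \ref{l:poly}, the right-hand side lies in $\xi_iA_i$. Up to a common factor coming from the tail, the sum over our group is the coefficient of $\xi^0z^{\alpha-\sum_{l>K}lm_l}$ on the left. Hence it vanishes.
\end{proof}

\begin{cor}\label{c:upper}
For every root $\alpha\in D$ we have $\limsup_n\frac1n\ln a_{n\alpha}\leq\sigma(\alpha)$.
\end{cor}
\begin{proof}
There are $e^{O(\sqrt n)}$ integral configurations of weight $n\alpha$. Take the one with the largest term in Proposition \ref{p:upper} and divide it by $n$. Apply Lemma \ref{l:compact} with $b^{(n)}_{i,k}=2\min(k/n,|\alpha|)$. For $k>n|\alpha|$ the rescaled configuration has $m_k=0$ and $P_k=p(\alpha)\geq0$, so truncating $b^{(n)}$ is harmless.
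\end{proof}

\section{Free Subalgebras}

The following result is conjectured in \cite{BS} and proved in \cite[Sections 1.2 and 1.3]{DHS}, where the algebra is the BPS Lie algebra of the preprojective algebra of $\Gamma$.

\begin{thm}[Davison--Hennecart--Schlegel Mejia]
There is a $\Z^I$-graded generalized Kac--Moody algebra $\g$ with $\dim\g_\alpha=a_\alpha$ for all non-zero $\alpha\in\N^I$. Its simple roots have non-zero degrees in $\N^I$, finitely many in each degree, and include the $e_i$. Its Cartan matrix is given by the form $(\ ,\ )$.
\end{thm}

The invariant form of $\g$ pairs $\g_\alpha$ perfectly with $\g_{-\alpha}$. For $E\in\g_\alpha$ and $F\in\g_{-\alpha}$, the element $[E,F]$ acts on $\g_\gamma$ by the scalar $(E|F)(\alpha,\gamma)$. The next lemma is a variant of \cite[Section 11.12]{Kac90}.

\begin{lem}\label{l:free}
Let $\beta$ and $\gamma$ be roots with $N>0$, and let $s,t\geq1$ be integers.
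\begin{enumerate}
\item[(a)] We have $a_{t\beta}\geq a_\beta^t/(2t)$.
\item[(b)] If $(\beta,\gamma)<0$ and $\beta-\gamma$ has entries of both signs, then $a_{s\beta+t\gamma}\geq a_\beta^sa_\gamma^t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V=\g_\beta$ in case (a) and $V=\g_\beta\oplus\g_\gamma$ in case (b). In the second case $\beta$ and $\gamma$ are linearly independent and $\g_{\pm(\beta-\gamma)}=0$. A homogeneous basis $E_\nu$ of $V$ and the dual basis $F_\nu$ thus satisfy the Chevalley relations for a symmetric matrix all of whose entries are negative.

The Lie algebra $\tilde\g$ defined by these relations has the free Lie algebra on $V$ as its positive part. Suppose that this positive part does not embed into $\g$. A homogeneous element of least degree in the kernel is killed by all $\ad F_\nu$. So it generates an ideal of $\tilde\g$ which meets the Cartan subalgebra trivially. The largest such ideal is generated by the Serre relations \cite{Bor}, \cite[Section 11.13]{Kac90}, and for our matrix there are none. Hence $V$ generates a free Lie subalgebra of $\g$.

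The dimensions of a free Lie algebra count primitive necklaces. On $d\geq2$ letters there are at least $d^t/(2t)$ of length $t$. This gives (a), the case $a_\beta=1$ being trivial. The words consisting of $s$ letters of degree $\beta$ followed by $t$ letters of degree $\gamma$ give distinct primitive necklaces, which proves (b).
\end{proof}

\begin{lem}\label{l:mono}
Let $\gamma$ be a root with $N(\gamma)>0$.
\begin{enumerate}
\item[(a)] If $(\gamma,e_i)<0$, then $a_{\gamma+e_i}\geq a_\gamma$ and $N(\gamma+e_i)\geq N(\gamma)$.
\item[(b)] If $\alpha\in D$ is a root and $\gamma\leq\alpha$, then $a_\gamma\leq a_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The inequality for $N$ is immediate. Let $E,F$ be Chevalley generators of degree $\pm e_i$. Suppose first that $\gamma$ is not a multiple of $e_i$, and that $\ad E$ kills some $0\neq v\in\g_\gamma$. Let $k$ be maximal with $(\ad F)^kv\neq0$. Applying $\ad E$ to $(\ad F)^{k+1}v$ gives $(\gamma,e_i)=\frac k2(e_i,e_i)$. This forces $(e_i,e_i)<0$ and $(\gamma-ke_i,e_i)>0$. That is impossible, since $i$ then carries a loop and $\gamma-ke_i\geq0$. So $\ad E$ is injective on $\g_\gamma$.

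If $\gamma$ is a multiple of $e_i$, then $\bigoplus_{k>0}\g_{ke_i}$ is a free Lie algebra, again because there are no Serre relations. So $\ad E$ is injective in degrees $k\geq2$, and in degree one we have $a_{e_i}=1$.

(b) Let $\eta=\alpha-\gamma\neq0$. By (a) and induction it suffices to find $i\in\supp\eta$ with $(\gamma,e_i)<0$. Suppose there is none. Then $\eta\in D$ and $(\gamma,\eta)\geq0$. As $\supp\alpha$ is connected, Lemma \ref{l:orth} gives $\supp\gamma\subseteq\supp\eta$. But then $(\gamma,\gamma)\geq0$, a contradiction.
\end{proof}

\begin{lem}\label{l:glue}
Let $\alpha,\gamma_1,\dots,\gamma_s\in D$ be roots with $N>0$ and $\sum\gamma_b\leq\alpha$. Assume that the support of each $\gamma_b$ contains a vertex $v_b$ which lies in none of the other supports. Then $a_\alpha\geq\prod_b a_{\gamma_b}$.
\end{lem}
\begin{proof}
We enlarge a root $\gamma$ step by step, starting from $\gamma_1$. If $(\gamma,\gamma_b)<0$ for an unused $\gamma_b$, we add $\gamma_b$. Lemma \ref{l:free}(b) applies, as the entries at $v_1$ and $v_b$ show.

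Otherwise, by Lemma \ref{l:orth}, the support of $\gamma$ neither meets nor is adjacent to the support of any unused $\gamma_b$. We then add $e_j$ for an outer neighbour $j\in\supp\alpha$ of $\supp\gamma$, using Lemma \ref{l:mono}(a). This $j$ lies in no unused support, so the sum of $\gamma$ and the unused roots remains at most $\alpha$.

The support grows in each step, so eventually all $\gamma_b$ are used. We conclude by Lemma \ref{l:mono}(b).
\end{proof}

\section{The Case of a Ray}

\begin{prop}\label{p:ray}
Let $\alpha\in D$ be a root with $N(\alpha)>0$. Then
\[
\ln a_\alpha\leq\lim_{n\to\infty}\tfrac1n\ln a_{n\alpha}=\sigma(\alpha).
\]
\end{prop}
\begin{proof}
We may assume $I=\supp\alpha$. Let $\mathcal{R}$ be the set of roots in $D$ with $N>0$. For $\beta\in\mathcal{R}$, Lemmas \ref{l:free}(a) and \ref{l:mono}(b) show that $g(\beta)=\lim\frac1n\ln a_{n\beta}$ exists and equals $\sup_n\frac1n\ln a_{n\beta}$. By Corollary \ref{c:upper} we have $g(\beta)\leq\sigma(\beta)$. Extend $g$ by homogeneity to the positive rational multiples of elements of $\mathcal{R}$. It is monotone by Lemma \ref{l:mono}(b).

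We claim that $g(\beta+\gamma)\geq g(\beta)+g(\gamma)$ whenever $(\beta,\gamma)<0$. This is clear for proportional vectors. Otherwise, after scaling to lattice vectors, choose positive integers $s,t$ such that $t\beta-s\gamma$ has entries of both signs. Lemma \ref{l:free}(b) gives $a_{nst(\beta+\gamma)}\geq a_{nt\beta}^{s}\,a_{ns\gamma}^{t}$, and the claim follows.

For $\gamma\geq0$ define
\[
G(\gamma)=\sup\Big\{\sum_b t_b\ln a_{\beta_b}\ \Big|\ \beta_b\in\mathcal{R},\ t_b>0,\ \sum_b t_b\beta_b\leq\gamma\Big\},
\]
the sums being finite. This function is concave, homogeneous and monotone. It is finite because it is bounded by $\sigma$.

Suppose that the $t_b$ and $\varepsilon>0$ are rational and $\sum t_b\beta_b\leq(1-\varepsilon)\alpha$. Add the vectors $t_b\beta_b$ one at a time to $\varepsilon\alpha$. Each partial sum lies in $D$ and has full support, so it pairs negatively with the next summand. Hence $g(\alpha)\geq\sum t_bg(\beta_b)\geq\sum t_b\ln a_{\beta_b}$. This proves $G(\alpha)\leq g(\alpha)$.

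As $\alpha$ lies in the interior of the orthant, there is $\theta\in\R^I_{\geq0}$ with $\theta\cdot\alpha=G(\alpha)$ and $\theta\cdot\gamma\geq G(\gamma)$ for all $\gamma\geq0$. Then $a_\beta\leq e^{\theta\cdot\beta}$ for $\beta\in\mathcal{R}$. Since $\beta^+\leq\beta$, the same holds for all roots with $N>0$. The remaining $a_\beta$ are bounded. So Proposition \ref{p:real} applies to $z_i=e^{-\theta_i-\varepsilon}$, and Lemma \ref{l:dual} with $J=I$ gives $\sigma(\alpha)\leq\theta\cdot\alpha+\varepsilon|\alpha|$. Thus $\sigma(\alpha)\leq G(\alpha)\leq g(\alpha)$.
\end{proof}

\section{Finishing the Proof of the Main Result}\label{s:pf}

We first treat the neighbourhood of an isotropic ray. Let $J$ be a Euclidean subquiver with null root $\delta$, and put $\kappa=\pi^2|J|/6$. The numbers $a_\gamma$ with $\gamma\in\N^J$ are bounded. So Proposition \ref{p:real} applies to the quiver $J$ at the point $z_i=e^{-\varepsilon/|\delta|}$ for every $\varepsilon>0$.

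\begin{lem}\label{l:cusp}
\begin{enumerate}
\item[(a)] At this point, $\ln u_{i,1}\sim\kappa\delta_i/\varepsilon$ as $\varepsilon\to0$.
\item[(b)] If $j$ is an outer neighbour of $J$, then $\ln a_{e_j+n\delta}\geq(2-o(1))\sqrt{\kappa\,p(\delta)_j\,n}$ as $n\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $0\in J$ be a vertex with $\delta_0=1$. By \eqref{e:frame} and \cite{CBVdB}, the series $u_{0,1}$ is the generating function of the Euler characteristics of the quiver varieties of $J$ with framing $e_0$. These are the equivariant Hilbert schemes of points in the plane. By Nakajima's formula \cite{Nak}, see also \cite{GNS},
\[
u_{0,1}=\prod_{k\geq1}(1-z^{k\delta})^{-|J|}\sum_{\beta\in\Z^{J\setminus\{0\}}}z^{\beta+(\beta,\beta)\delta/2}.
\]
At our point $z^\delta=e^{-\varepsilon}$, and the sum over $\beta$ lies between $1$ and a power of $1/\varepsilon$. Hence $\ln u_{0,1}\sim\kappa/\varepsilon$.

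By \eqref{e:Q} we have $\prod_iy_{i,1}^{\delta_i}=z^\delta$. As all $y_{i,1}<1$, it follows that $\ln y_{i,1}=O(\varepsilon)$. So
\[
\sum_{l\in J}(e_i,e_l)\ln u_{l,1}=\ln z_i-\ln y_{i,1}=O(\varepsilon).
\]
The kernel of the Cartan matrix of $J$ is spanned by $\delta$. Therefore $\ln u_{i,1}=\delta_i\ln u_{0,1}+O(\varepsilon)$.

(b) Put $\lambda=p(\delta)_j=\sum_ic_{ij}\delta_i$. The series \eqref{e:frame} has non-negative coefficients. By Proposition \ref{p:real} and Pringsheim's theorem it converges at our point, and by (a) its logarithm is asymptotic to $\kappa\lambda/\varepsilon$. The Tauberian theorem of Hardy and Ramanujan \cite{HR} gives
\[
\ln\sum_{|\gamma|\leq n|\delta|}a_{e_j+\gamma}\sim2\sqrt{\kappa\lambda n}.
\]
The sum has polynomially many terms, so one of them satisfies $\ln a_{e_j+\gamma}\geq(2-o(1))\sqrt{\kappa\lambda n}$. In particular $N(e_j+\gamma)>0$ for large $n$.

After applying reflections in $J$ which lower $|\gamma|$, we may assume that $p(e_j+\gamma)$ is non-negative on $J$. Its entries on $J$ are then bounded, because $\delta\cdot p(e_j+\gamma)=\lambda$. So $\gamma$ has bounded distance from $\R\delta$, and $\gamma\leq(n+C)\delta$ for a constant $C$. Since $e_j+(n+C)\delta\in D$, Lemma \ref{l:mono}(b) finishes the proof.
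\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:f}]
By $W$-invariance we may restrict to roots in $D$. The inequality $\ln a_\alpha\leq\sigma(\alpha)$ is part of Proposition \ref{p:ray}. Consider a sequence of roots $\alpha\in D$ with $R=\sqrt{N(\alpha)}\to\infty$, and suppress its index. It suffices to show that along a subsequence $\ln a_\alpha\sim\sigma(\alpha)$ and $\sigma(\alpha)/R$ stays bounded away from zero.

\medskip\noindent\emph{Step 1: separation of scales.}
The cone $D$ is generated by finitely many lattice vectors $\omega_b$ with connected support. Write $\alpha=\sum t_b\omega_b$ with $t_b\geq0$, and pass to a subsequence along which each $t_b/R$ converges in $[0,\infty]$.

We have $t_bt_{b'}|(\omega_b,\omega_{b'})|\leq R^2$. So the $\omega_b$ with $t_b/R\to\infty$ are isotropic and mutually orthogonal. By Lemma \ref{l:orth}, their distinct supports are Euclidean subquivers $J_1,\dots,J_s$ which are pairwise disjoint and not adjacent; possibly $s=0$. Let $\delta_c$ be their null roots and $\kappa_c=\pi^2|J_c|/6$. Then
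\[
\alpha=\sum_cT_c\delta_c+\rho,\qquad T_c/R\to\infty,\qquad\rho\in D,
\]
and $\rho/R$ converges.

Let $J'$ be the set of outer neighbours of $\bigcup J_c$, and let $J''$ be the set of all remaining vertices. Put
\[
\ell_c=-(\alpha,\delta_c)=\sum_{j\in J'}\alpha_j\,p(\delta_c)_j.
\]
We have $\ell_c\geq1$, since $\supp\alpha$ is connected and $N(\alpha)>0$. Moreover $R^2=2\sum T_c\ell_c+N(\rho)$. Hence $T_c\ell_c\leq R^2$ and $T_c/\ell_c\to\infty$, and $\alpha_j=o(R)$ for $j\in J'$.

Let $\beta$ be the limit of $\alpha|_{J''}/R$. It is a sum of components of $\lim\rho/R$, whose other components are isotropic. Therefore $\beta\in D$ and
\begin{equation}\label{e:norm}
R^2=2\sum_cT_c\ell_c+R^2N(\beta)+o(R^2).
\end{equation}
Put
\[
\Sigma=\sum_c2\sqrt{\kappa_cT_c\ell_c}+R\,\sigma(\beta).
\]
By \eqref{e:norm} and Lemma \ref{l:sigma}, the quotient $\Sigma/R$ is bounded above and bounded away from zero. We show that $\sigma(\alpha)\leq\Sigma+o(R)$ and $\ln a_\alpha\geq\Sigma-o(R)$.

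\medskip\noindent\emph{Step 2: the upper bound.}
Let $m$ be admissible with $\wt(m)\leq\alpha$. We bound its entropy vertex by vertex, uniformly in $m$.

For $J_c$, apply Lemma \ref{l:dual} to the real solution of Lemma \ref{l:cusp} with $\varepsilon=\sqrt{\kappa_c\ell_c/T_c}\to0$. Here $L_i=\ln u_{i,1}$. So the vertices of $J_c$ contribute at most
\[
\varepsilon(T_c+O(R))+(1+o(1))\kappa_c\ell_c/\varepsilon=2\sqrt{\kappa_cT_c\ell_c}+o(R).
\]

Let $j\in J'$ with $\alpha_j>0$, and let $T$ be the largest $T_c$ for which $J_c$ is adjacent to $j$. Then $P_{j,k}=O(T)$, $\alpha_jT\leq R^2$ and $\alpha_j/T\to0$. By \eqref{e:h} with $t=(\alpha_j/T)^k$, the vertex $j$ contributes at most
\[
\alpha_j\ln(T/\alpha_j)+O(\alpha_j)=o\big(\sqrt{\alpha_jT}\big)=o(R).
\]

Finally let $m''$ be the restriction of $m$ to $J''$. For $i\in J''$ the difference $P_{i,k}(m)-P_{i,k}(m'')$ is non-negative and $o(R)$, uniformly in $k$. Lemma \ref{l:compact}, applied to $m''/R$, shows that $J''$ contributes at most $R\sigma(\beta)+o(R)$.

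\medskip\noindent\emph{Step 3: the lower bound.}
Fix a small $\eta>0$. For each $j\in J'$ with $\alpha_j>0$ put
\[
n_{j,c}=\big\lfloor T_c\,p(\delta_c)_j/\ell_c\big\rfloor,\qquad\beta_j=e_j+\sum_cn_{j,c}\delta_c.
\]
Here $n_{j,c}\to\infty$ if $j$ is adjacent to $J_c$, and $n_{j,c}=0$ otherwise. So eventually $\beta_j$ is a root in $D$ with $N(\beta_j)>0$. By \eqref{e:frame} we have $a_{\beta_j}=\prod_ca_{e_j+n_{j,c}\delta_c}$. Lemmas \ref{l:free}(a) and \ref{l:cusp}(b) give
\[
\ln a_{\alpha_j\beta_j}\geq\alpha_j(\ln a_{\beta_j}-1)\geq(2-o(1))\sum_c\alpha_j\,p(\delta_c)_j\sqrt{\kappa_cT_c/\ell_c}.
\]
Summed over $j$, the right-hand side is $(2-o(1))\sum_c\sqrt{\kappa_cT_c\ell_c}$. Note also that $\sum_j\alpha_jn_{j,c}\leq T_c$.

For each component $\beta^d$ of $\beta$ with $N(\beta^d)>0$, choose a rational $\gamma^d\in D$ with $N(\gamma^d)>0$ and
\[
(1-2\eta)\beta^d\leq\gamma^d\leq(1-\eta)\beta^d.
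\]
Choose also an integer $k=R-O(1)$ for which all $k\gamma^d$ are integral. Proposition \ref{p:ray} gives $\ln a_{k\gamma^d}\geq(1-2\eta)R\,\sigma(\beta^d)-o(R)$. The other components of $\beta$ have $\sigma=0$.

Eventually the roots $\alpha_j\beta_j$ and $k\gamma^d$ add up to at most $\alpha$. The vertex $j$ lies only in the support of $\alpha_j\beta_j$, and each $\gamma^d$ has support disjoint from all the others. Lemma \ref{l:glue} now yields $\ln a_\alpha\geq(1-2\eta)\Sigma-o(R)$. As $\eta$ is arbitrary, Theorem \ref{t:main} is proved.

\medskip
We have also shown that $\sigma(\alpha)\geq c\sqrt{N(\alpha)}$, for some $c>0$, for all roots in $D$ with $N$ large. By homogeneity, additivity over components and continuity, this inequality holds on all of $D$. Together with Lemma \ref{l:sigma} and Proposition \ref{p:cont}, this proves Theorem \ref{t:f}.
\end{proof}

\section{First Consequences of the Main Theorem}

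\begin{proof}[Proof of Corollary \ref{c:ray}]
If $N(\alpha)>0$, apply Theorem \ref{t:main} to the multiples of $\alpha$. If $N(\alpha)=0$, then $1\leq a_{n\alpha}\leq r$ and $f(\alpha)=0$. By Tietze's theorem, $f$ extends continuously from the closed set $X$ to $\R^I$.
\end{proof}

Near an isotropic ray the main term has a closed form, in which the number of vertices plays the role of a central charge.

\begin{cor}\label{c:cardy}
Let $J$ be a Euclidean subquiver. Let $\alpha$ run through a sequence of roots in $D$ with $N(\alpha)\to\infty$ whose entries outside $J$ are $o(\sqrt{N(\alpha)})$. Then
\[
\ln a_{\Gamma,\alpha}(1)\sim\pi\sqrt{|J|\,N(\alpha)/3}.
\]
\end{cor}
\begin{proof}
In the notation of Section \ref{s:pf}, the vector $\beta$ and all $J_c$ are supported in $J$. So $N(\beta)=0$. By \eqref{e:norm} there is exactly one $J_c$, namely $J$, and $R^2\sim2T_c\ell_c$. Now evaluate $\Sigma$.
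\end{proof}

Let $K(n+1)$ be the Kronecker quiver with $n+1\geq3$ arrows. Its cover-thin tree modules correspond to the finite subtrees of the universal cover, up to translation. By \cite[Section 8]{FW}, their number in dimension $(d,e)$ is
\[
ct_{(d,e)}=\frac1d\sum_{i=1}^{n+1}\binom{n+1}{i}\binom{ne}{d-1}\binom{n(d-1)}{e-i}\frac ie.
\]
For $1/n\leq e/d\leq n$, its exponential growth rate along the ray through $(d,e)$ is
\[
\psi(d,e)=h(d,ne-d)+h(e,nd-e).
\]
Franzen and Weist ask whether this rate ever equals that of the Kac polynomial at one.

\begin{cor}\label{c:thin}
For all positive integers $d,e$ with $1/n\leq e/d\leq n$ we have $\psi(d,e)<f(d,e)$.
\end{cor}
\begin{proof}
Suppose first that $1/n<e/d<n$. A subtree of type $(d',e')$ has $nd'-e'+1$ outgoing arrows at its sources which do not belong to it. Choose $j$ of them. At the end of each, attach a copy of the root $(2;1,1,1)$ of $D_4$ by one of its three sinks.

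The result is a root of the universal cover, of type $(d'+2j,e'+3j)$. The subtree and the chosen arrows can be recovered from it. By \cite[Corollary 1.2]{FW}, $a_\alpha$ is the sum of the corresponding numbers for the universal cover, taken up to translation. Hence
\[
a_{(d'+2j,e'+3j)}\geq ct_{(d',e')}\binom{nd'-e'+1}{j}.
\]
Letting $j$ grow linearly, we get
\[
f(d,e)\geq\psi(d-2\varepsilon,e-3\varepsilon)+\varepsilon\ln(1/\varepsilon)-O(\varepsilon).
\]
This exceeds $\psi(d,e)$ for small $\varepsilon$, because $\psi$ is smooth at $(d,e)$.

For the two boundary slopes it suffices, by symmetry, to consider $(1,n)$, which is conjugate to $(1,1)$. Here
\[
f(1,n)\geq2h(1,n-1)\geq2\ln n+2\ln2>2\ln n+1>h(1,n^2-1)=\psi(1,n).\qedhere
\]
\end{proof}

\section{Concrete Examples}

For the quiver with one vertex and $g\geq2$ loops, every configuration is admissible. The growth rate in dimension one is
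\[
f(1)=\sup\Big\{\sum_kh\Big(m_k,\ (2g-2)\sum_l\min(k,l)m_l\Big)\ \Big|\ m_k\geq0,\ \sum_kkm_k\leq1\Big\}.
\]
For $K(n+1)$ in direction $(1,1)$, concavity allows us to restrict to symmetric configurations. So $f(1,1)$ is twice the same supremum, with $n-1$ in place of $2g-2$. In particular the diagonal growth rate of $K(2g)$ is exactly twice that of the $g$-loop quiver.

Configurations give lower bounds for $f$, and supersolutions give upper bounds. For $K(3)$, the symmetric configuration $m=(0.6,\,0.14,\,0.04,\,0,\dots)$ has entropy greater than $3.06$. On the other hand, take at both vertices $z=0.21$, $y_1=0.462$, $y_2=0.115$ and $y_k=2.9\,z^k$ for $k\geq3$. The products $\prod_l(1-y_l)^{-\min(k,l)}$ are less than $2.2$ for $k=1$, less than $2.6$ for $k=2$, and less than $2.9$ for all $k$. So Lemma \ref{l:dual} applies, and
\[
3.06<f(1,1)\leq-2\ln0.21<3.13.
\]
The cover-thin rate is $\psi(1,1)=4\ln2\approx2.77$. By Theorem \ref{t:main} we also have $a_{K(3),(d,d)}(1)\leq0.21^{-2d}$ for every $d$.

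Finally, consider the quiver $E_{10}$ and its Euclidean subquiver $\tilde E_8$. Take roots in $D$ with $N(\alpha)\to\infty$ whose entry at the tenth vertex is $o(\sqrt{N(\alpha)})$. For these, Corollary \ref{c:cardy} gives $\ln a_{E_{10},\alpha}(1)\sim\pi\sqrt{3N(\alpha)}$.

\end{document}
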